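\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Lin}{\operatorname{Lin}}
\newcommand{\U}{\mathcal U}
\newcommand{\I}{\mathcal I}
\newcommand{\Go}{\mathring{\Gamma}}
\newcommand{\no}{\mathring{\nabla}}

\begin{document}

\title{Action principles for test particles in spacetimes with torsion:
the necessity of a torsion potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask for which torsion fields the autoparallels of a Riemann--Cartan
spacetime are the extremals of an action. The Lagrangian may be any
nondegenerate function of position and velocity, defined on any open range of
timelike velocities. For an open and dense set of Lorentzian metrics in
dimension $n\ge4$, and for every torsion field, we prove that an action exists
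locally if and only if the torsion consists of a totally antisymmetric part and
a trace part derived from a scalar potential. The Lagrangian is then unique up
to a constant factor and a total derivative. Some metrics, including that of
Minkowski, are exceptions. For every metric we then use the deviation of
autoparallels to prove a propagation theorem: if the inertia of the particle is
isotropic on an open set of initial conditions, the torsion has the potential
form along all the trajectories issuing from that set.
\end{abstract}

\section{Introduction}

An affine connection $C_{\mu\nu}{}^{\lambda}$ prescribes how a vector is carried
along a curve. The curves that carry their own tangent $u$ are the
autoparallels,
\begin{equation}\label{auto}
\frac{du^\lambda}{d\tau}+C_{\mu\nu}{}^{\lambda}u^\mu u^\nu=0 .
\end{equation}
Suppose that the connection preserves a metric $g$, which we take of signature
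$(-+\dots+)$ on a manifold $M$ of dimension $n\ge3$. It is then determined by
the Christoffel symbols $\Go$ and the torsion
$S_{\mu\nu}{}^{\lambda}=C_{[\mu\nu]}{}^{\lambda}$:
\begin{equation}\label{conn}
C_{\mu\nu\lambda}=\Go_{\mu\nu\lambda}
+S_{\mu\nu\lambda}-S_{\nu\lambda\mu}+S_{\lambda\mu\nu}.
\end{equation}
Unless $S$ is totally antisymmetric, autoparallels and geodesics differ, and a
theory with torsion has to say which curves a test particle follows.

In Einstein--Cartan theory \cite{hehl} torsion does not propagate, and spinless
bodies follow geodesics \cite{ys}. Aprea, Montani and Ruffini \cite{amr} made
torsion propagate by deriving its antisymmetric part from a two-form and its
trace from a scalar $\phi$, and by discarding its third irreducible part. They
postulated autoparallel motion and found that $\phi$ acts like the Newtonian
potential in the nonrelativistic limit. Their derivation of the motion from a
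conservation law worked only when $u^\mu\partial_\mu\phi=0$. For this kind of
torsion an ordinary action giving all the autoparallels is in fact known
\cite{kp,ms}. The difficult question is the converse: can any other torsion be
reconciled with an action principle?

The closest earlier result is due to Maulbetsch and Shabanov \cite{ms}. They
answered no in three and four dimensions, for covariant Lagrangians that depend
analytically on the torsion and reduce to the geodesic Lagrangian when it
vanishes. Their argument is perturbative, and it leaves open whether a given
finite torsion field has a Lagrangian. More recently, Heisenberg
\cite{heis} considered an action for symmetric connections which requires a
nondegenerate parallel tensor. Csillag, Voicu, Elgendi and Pfeifer \cite{cvep}
classified the connections with vectorial nonmetricity that have a Finsler
Lagrangian algebraic in the metric and the vector. Kruglikov and Matveev
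\cite{km1} showed that a generic family of paths is not variational, which does
not identify the special torsions whose paths are.

Here no ansatz is made for the Lagrangian or for the torsion, and there is no
expansion in the torsion. We also impose no convexity and no condition at the
light cone. Section \ref{s:2} decomposes the torsion, and section \ref{s:3}
derives the equations that any Lagrangian must obey. In section \ref{s:4} we
prove that, for an open and dense set of metrics, the gradient trace and the
absence of the third part assumed in \cite{amr} are \emph{necessary} for an
action principle (Theorem \ref{t:1}). In section \ref{s:5} we prove for all
metrics that these two properties propagate along autoparallels from any open
set on which inertia is isotropic (Theorem \ref{t:2}). All fields are assumed
smooth.

\section{The form of the torsion tensor}\label{s:2}

Equation (\ref{auto}) involves only the symmetric connection
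$\Gamma_{\mu\nu}{}^\lambda=C_{(\mu\nu)}{}^\lambda$. We denote its covariant
derivative by $\nabla$, its curvature by $R$, and the Levi-Civita derivative by
$\no$. We regard $\Gamma$ and $K=\Gamma-\Go$ as symmetric bilinear maps with
vector values. By (\ref{conn}), $g(e,K(u,u))=2S(e,u,u)$, and so
\begin{equation}\label{kill}
g(u,K(u,u))=0,\qquad\text{equivalently}\qquad
u^\mu\partial_\mu g_{\nu\lambda}\,u^\nu u^\lambda=2g(u,\Gamma(u,u)).
\end{equation}
This says that $g(u,u)$ is constant along autoparallels. Every $K$ obeying
(\ref{kill}) comes from a torsion, namely
$3S(e,e',u)=g(e,K(e',u))-g(e',K(e,u))$.

There is a unique decomposition
\begin{equation}\label{dec}
K(u,u)=V(u)\,u-g(u,u)\,V^\sharp+q(u,u),\qquad
g^{\mu\nu}q_{\mu\nu}{}^\lambda=0,
\end{equation}
and $g(u,q(u,u))=0$. The one-form $V$ is proportional to the trace of the
torsion, and $q$ represents its third irreducible part.

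We say that the torsion has \emph{potential form} on an open set if $q=0$ and
$dV=0$ there. Locally we can then write $V=d\sigma$. A torsion with
$S(e,u,u)\equiv0$ is totally antisymmetric, so potential form is equivalent to
\begin{equation}\label{pot}
S_{\mu\nu\lambda}=B_{\mu\nu\lambda}
+\tfrac13\left(g_{\nu\lambda}\partial_\mu\phi-g_{\mu\lambda}\partial_\nu\phi\right),
\qquad \sigma=-\tfrac23\phi,
\end{equation}
with $B$ a three-form. This is the torsion of \cite{amr}, except that $B$, which
autoparallels do not see, need not be exact.

For such a torsion the Christoffel symbols of $\hat g=e^{2\sigma}g$ satisfy
$\hat\Gamma(u,u)=\Gamma(u,u)+d\sigma(u)u$. The autoparallels are therefore
reparametrized geodesics of $\hat g$, and the timelike ones are the extremals of
\cite{kp,ms}
\begin{equation}\label{Ls}
L_\sigma=-e^{\sigma}|u|,\qquad |u|=\sqrt{-g(u,u)}.
\end{equation}

\section{Equations for the Lagrangian}\label{s:3}

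By a \emph{Lagrangian for the autoparallels} we mean a function $L(x,u)$ with
the following properties:
\begin{itemize}
\item[a)] it is defined on an open set $\U\subset TM$ of timelike vectors,
invariant under positive rescalings, and it is positively homogeneous of degree
one in $u$;
\item[b)] its Hessian $h_{\mu\nu}=\partial^2L/\partial u^\mu\partial u^\nu$ has
rank $n-1$;
\item[c)] every autoparallel with tangent in $\U$ is an extremal of
$\int L\,d\tau$.
\end{itemize}
Condition a) expresses reparametrization invariance, and b) makes the
Euler--Lagrange equations determine the path. Any regular Lagrangian written
with a coordinate time can be put in this form. We write $h_u$ for the Hessian
at $u$. Homogeneity gives
\begin{equation}\label{euler}
h_u(u,\cdot)=0,\qquad
\frac{d}{d\epsilon}\Big|_{\epsilon=0}h_{u+\epsilon w}(u,\cdot)=-h_u(w,\cdot).
\end{equation}

We need two of the classical Helmholtz conditions \cite{douglas,cms}, and we
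recall their derivation. Let $\nabla_\mu$ act on tensors depending on $(x,u)$ by
transporting $u$ in parallel, so that it commutes with
$\partial/\partial u^\nu$. With $p_\mu=\partial L/\partial u^\mu$, condition c)
reads $u^\lambda\nabla_\lambda p_\mu=\nabla_\mu L$. Its derivative with respect
to $u^\nu$ is
\[
u^\lambda\nabla_\lambda h_{\mu\nu}=\nabla_\mu p_\nu-\nabla_\nu p_\mu .
\]
One side is symmetric and the other antisymmetric, so both vanish. In
particular
\begin{equation}\label{H1}
\nabla_uh=0 .
\end{equation}
Next take the cyclic sum of the Ricci identity
\[
([\nabla_{e_2},\nabla_{e_3}]p)(e_1)=-p(R(e_2,e_3)e_1)-h_u(e_1,R(e_2,e_3)u).
\]
The left side drops out because $\nabla_{[\mu}p_{\nu]}=0$, and the first term on
the right by the Bianchi identity. There remains
\begin{equation}\label{H2}
h_u(e_1,R(e_2,e_3)u)+h_u(e_2,R(e_3,e_1)u)+h_u(e_3,R(e_1,e_2)u)=0 .
\end{equation}
Both identities hold for any symmetric connection with the same unparametrized
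autoparallels.

The tensor $|u|h_u$ multiplies the acceleration in the equation of motion, so it
is the inertial mass tensor in the rest space $u^\perp$. Let
\[
\pi_u=g-\frac{u^\flat\otimes u^\flat}{g(u,u)}
\]
be the metric of that space. We call $L$ \emph{isotropic at $u$} if $h_u$ is a
multiple of $\pi_u$.

\begin{lemma}\label{l:iso}
Suppose that $L$ is isotropic in a neighbourhood of a vector $u_0$. Then the
torsion has potential form near the base point of $u_0$, and near $u_0$ the
Lagrangian is a constant multiple of $L_\sigma$ plus a total derivative.
\end{lemma}

\begin{proof}
Write $h=m(x,u)\mathring h$, where $\mathring h=\pi/|u|$ is the Hessian of
$-|u|$. The $u$-derivatives of $h$ and of $\mathring h$ are totally symmetric,
so $d_um\wedge\mathring h(e,\cdot)=0$ for all $e$. Since $\mathring h$ has rank
at least two, $d_um=0$. After a possible change of sign we have locally
$L=-e^{\sigma(x)}|u|+a(u)$, with $a$ a one-form.

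The extremals of this Lagrangian obey the Lorentz force law of
$\hat g=e^{2\sigma}g$. Condition c) therefore gives
\[
u\wedge(\hat\Gamma-\Gamma)(u,u)=-e^{-\sigma}|u|\;u\wedge(i_uda)^\sharp .
\]
As $|u|$ is not a rational function of $u$, both sides vanish. The vector
$(i_uda)^\sharp$ is then both parallel and orthogonal to $u$, whence $da=0$.
Also $K(u,u)+g(u,u)d\sigma^\sharp$ is parallel to $u$, and (\ref{kill}) fixes it
to be $d\sigma(u)u$. Thus $q=0$ and $V=d\sigma$.
\end{proof}

The problem is now to exclude anisotropic Lagrangians.

\section{Test particle paths in a generic spacetime}\label{s:4}

Comparing the dimensions of spaces of jets is a known way of proving that a
generic equation is not variational \cite{km1}. In our case the connection is
not generic, because the torsion may be adapted to the metric at will. In four
dimensions the ten components of $g$ come with twenty more in $K$. We shall show
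that anisotropy at a single vector leaves at most nine of these functions of
four variables free, which is too few to describe a general metric. In this
section $n\ge4$.

\subsection{The algebraic constraint}

Fix $x$, put $\Omega=\U\cap T_xM$, and suppose that $L$ is not isotropic at
$u_0\in\Omega$. On $u_0^\perp$ write $h_{u_0}=g(A\,\cdot,\cdot)$. Since $A$ is
not a multiple of the identity, there is a nonzero $z\in u_0^\perp$ which is not
an eigenvector of $A$. Set
\[
\xi=h_{u_0}(z,\cdot)=g(Az,\cdot),\qquad H=\ker\xi .
\]
The hyperplane $H$ contains $u_0$. By the choice of $z$, the form $g(z,\cdot)$
does not vanish identically on $H$.

Let $\mathcal N$ be the space of symmetric bilinear maps
$\gamma:T_xM\times T_xM\to T_xM$ such that, for all $e,e'\in H$ and
$u\in\Omega$,
\begin{align}
g(e,\gamma(e,e))&=0,\label{N1}\\
h_u(e,\gamma(e',u))&=h_u(e',\gamma(e,u)).\label{N2}
\end{align}

\begin{lemma}\label{l:dim}
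$\dim\mathcal N\le 2n+1$.
\end{lemma}

\begin{proof}
For $u\in\Omega\cap H$ let $Z(u)$ be the unique vector of $u^\perp$ with
$h_u(Z(u),\cdot)=\xi$. It is smooth, nonzero and homogeneous of degree one, and
$Z(u_0)=z$. Putting $e'=u$ in (\ref{N2}) shows that $h_u(\gamma(u,u),\cdot)$ is
a multiple of $\xi$, while (\ref{N1}) gives $\gamma(u,u)\in u^\perp$. Hence
\[
\gamma(u,u)=\mu(u)Z(u)\qquad(u\in\Omega\cap H),
\]
where $\mu$ is smooth, homogeneous of degree one, and linear in $\gamma$.

Impose the $n-1$ linear conditions $d\mu(u_0)=0$. Then $\mu(u_0)=0$ by
homogeneity, and the second order terms of the Taylor expansion at $u_0$ give
\[
\gamma(e,e)=\tfrac12\,d^2\mu_{u_0}(e,e)\,z\qquad(e\in H).
\]
By (\ref{N1}), the product of the polynomials $d^2\mu_{u_0}(e,e)$ and $g(z,e)$
vanishes on $H$. The second factor is nonzero, so $\gamma$ vanishes on
$H\times H$.

Choose $\nu$ with $\xi(\nu)=1$ and put $Te=\gamma(\nu,e)$ for $e\in H$. Now
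$\gamma(e,u)=\xi(u)Te$. Dividing (\ref{N2}) by $\xi(u)$ and using continuity, we
get
\begin{equation}\label{T}
h_u(e,Te')=h_u(e',Te)\qquad(u\in\Omega).
\end{equation}
The choice $u=e'=u_0$ shows that $Tu_0$ lies in the span of $z$ and $u_0$. Two
more linear conditions therefore give $Tu_0=0$.

Equation (\ref{T}) with $e'=u_0$ now says $h_u(u_0,Te)=0$. Differentiating in
$u$ at $u_0$ and using (\ref{euler}), we find $Te=\rho(e)u_0$ for a linear form
$\rho$ on $H$. Insert this in (\ref{T}) and differentiate in the same way. The
result is that $\rho(e')e-\rho(e)e'$ is always parallel to $u_0$. If $\rho\ne0$,
this is contradicted by taking $\rho(e')=1$ and $e\in\ker\rho$ not parallel to
$u_0$, which is possible since $\dim\ker\rho=n-2\ge2$. So $T=0$.

Only the $n$ components of $\gamma(\nu,\nu)$ remain, and the total is
$(n-1)+2+n$.
\end{proof}

\subsection{The number of free functions}

Put
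\[
N=\tfrac12n(n+1),\qquad P=nN,\qquad d=2n+1 .
\]
The metric has $N$ components and $\Gamma$ has $P$. For $n\ge4$ we have $d<N$.

Call a germ of Lorentzian metric at $0\in\mathbb R^n$ \emph{exceptional} if, for
some torsion, there is a Lagrangian which is not isotropic at some vector over
$0$. We shall bound the dimension of the set of $k$-jets of such germs.

Take an exceptional germ. After a linear change of coordinates we have
coordinates $(s,y^1,\dots,y^{n-1})$ with $ds=\xi$ at the origin. Choose
$u_1,\dots,u_P\in\Omega$ with $\xi(u_j)\neq0$ such that (\ref{N1}), together
with (\ref{N2}) at these vectors alone, defines $\mathcal N$. This can be done
because the vectors with $\xi(u)\ne0$ are dense in $\Omega$: as long as the
solution space exceeds $\mathcal N$, one of them lowers its dimension.

Extend each $u_j$ to a local vector field with $\nabla_{u_j}u_j=0$, and put
$h_j(x)=h(x,u_j(x))$. By (\ref{H1}), $\nabla_{u_j}h_j=0$. Since $u_j^s\ne0$,
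these two equations can be solved for the $s$-derivatives:
\begin{equation}\label{E1}
\partial_su_j=F_1(u_j,\partial_yu_j,\Gamma),\qquad
\partial_sh_j=F_2(u_j,h_j,\partial_yh_j,\Gamma).
\end{equation}
Here and below the $F_i$ are rational functions, regular at the values taken at
the origin.

In components, (\ref{kill}) reads
$\partial_{(\mu}g_{\nu\lambda)}=2\Gamma_{(\mu\nu\lambda)}$. The components
containing at least one index $s$ give the $s$-derivative of every component of
the metric:
\begin{equation}\label{E2}
\partial_sg=F_3(g,\partial_yg,\Gamma).
\end{equation}
The other components say that $(\partial_eg)(e,e)=2g(e,\Gamma(e,e))$ for every
constant combination $e$ of the $\partial/\partial y^i$. Differentiate this in
$s$ and eliminate $\partial_sg$ by (\ref{E2}). This yields
\begin{equation}\label{E3}
g\big(e,(\partial_s\Gamma)(e,e)\big)
=F_4(g,\partial_yg,\partial_y^2g,\Gamma,\partial_y\Gamma).
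\end{equation}
Finally, write (\ref{H2}) at $u=u_j$ for the triple $(\partial_s,e,e')$, with
$e'$ another such combination. The only $s$-derivative in $R(\partial_s,e)u$ is
$(\partial_s\Gamma)(e,u)$, and $R(e,e')$ contains none. Thus
\begin{equation}\label{E4}
h_j\big(e,(\partial_s\Gamma)(e',u_j)\big)-h_j\big(e',(\partial_s\Gamma)(e,u_j)\big)
=F_5(u_j,h_j,\Gamma,\partial_y\Gamma).
\end{equation}

Equations (\ref{E3}) and (\ref{E4}) form a linear system for
$\gamma=\partial_s\Gamma$. At the origin its homogeneous part is the system
defining $\mathcal N$, so by Lemma \ref{l:dim} it has a nonzero minor of order
$P-d$. This minor splits the components of $\Gamma$ into $P-d$ components
$\Gamma'$ and $d$ components $\Gamma''$. Near the origin Cramer's rule gives
\begin{equation}\label{E5}
\partial_s\Gamma'=F_6(g,\partial_yg,\partial_y^2g,\Gamma,\partial_y\Gamma,
\partial_s\Gamma'',u_j,h_j).
\end{equation}
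The function $F_6$ depends only on which of finitely many minors is used.

Give weight $l$ to the derivatives of order $l$ of $g$, and weight $l+1$ to
those of $\Gamma$, $u_j$ and $h_j$. In (\ref{E1}), (\ref{E2}) and (\ref{E5}), no
variable on the right has greater weight than the left side, and the only
$s$-derivative on the right is that of $\Gamma''$. Differentiate these equations
and argue by induction on the number of $s$-derivatives. It follows that the
$k$-jet of $g$ at the origin is a rational function of the following values at
the origin:
\begin{itemize}
\item[i)] the derivatives of $\Gamma''$ of order at most $k-1$, which are
$d\binom{n+k-1}{n}$ numbers;
\item[ii)] the $y$-derivatives of $g$, $\Gamma'$, $u_j$, $h_j$ of order at most
$k$, which are at most $c\binom{n+k-1}{n-1}$ numbers, with $c=N+P+P(n+N)$.
\end{itemize}
Undoing the linear change of coordinates adds $n^2$ parameters. The exceptional
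$k$-jets thus lie in the images of finitely many rational maps of these
parameters. Their Zariski closure $\mathcal Z_k$ has dimension at most the
number of parameters.

The space of all $k$-jets has dimension $N\binom{n+k}{n}$. Using
\[
\binom{n+k}{n}=\binom{n+k-1}{n}+\binom{n+k-1}{n-1},\qquad
\binom{n+k-1}{n}=\frac kn\binom{n+k-1}{n-1},
\]
we obtain
\begin{equation}\label{codim}
\operatorname{codim}\mathcal Z_k\ \ge\
\left[\frac{(N-d)k}{n}+N-c\right]\binom{n+k-1}{n-1}-n^2 .
\end{equation}
Since $N>d$, the right side tends to infinity with $k$. Fix $k$ so that it
exceeds $n$. In four dimensions $c=610$, and $k=2404$ suffices.

Changes of coordinates act linearly on jets and preserve the exceptional ones,
so they preserve $\mathcal Z_k$. Hence $\mathcal Z_k$ defines a closed subset
$\mathcal Z$ of the bundle of $k$-jets of metrics on $M$. In each chart it is a
finite union of submanifolds of codimension greater than $n$.

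Thom's theorem \cite{em} states that the sections of a bundle whose $k$-jets are
transverse to a given submanifold form a residual set in the Whitney $C^\infty$
topology. In codimension greater than $n$, transverse means disjoint. So the set
$\mathcal G$ of Lorentzian metrics whose $k$-jets avoid $\mathcal Z$ is dense.
It is also open, because $\mathcal Z$ is closed. For $g\in\mathcal G$ every
Lagrangian is isotropic at every vector of its domain. Lemma \ref{l:iso} and
formula (\ref{Ls}) now give our first result.

\begin{theorem}\label{t:1}
Let $n\ge4$. There is an open and dense set $\mathcal G$ of Lorentzian metrics
on $M$ with the following property. For $g\in\mathcal G$, any torsion field and
any point $x$, the autoparallels have a Lagrangian near some timelike vector at
$x$ if and only if the torsion has the form \eqref{pot} near $x$. Every such
Lagrangian is locally
\[
L=\mathrm{const}\cdot e^{-2\phi/3}\sqrt{-g(u,u)}+u^\mu\partial_\mu f(x).
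\]
The same holds for an arbitrary metric at each point where its $k$-jet lies
outside $\mathcal Z$.
\end{theorem}

The proof used the connection only through (\ref{kill}), so it also covers
nonmetricity that respects the light cone. Suppose that a symmetric connection
obeys $(\nabla_ug)(u,u)=\lambda(u)g(u,u)$ for a one-form $\lambda$, as Weyl and
Schr\"odinger connections do. Adding $\frac12\lambda(u)u$ to $\Gamma(u,u)$
leaves the paths unchanged and restores (\ref{kill}). For $g\in\mathcal G$,
such paths have a Lagrangian only if they are locally the geodesics of a metric
conformal to $g$.

\subsection{Exceptional metrics}\label{s:ex}

Some restriction on the metric is necessary. For $r>0$ consider the Minkowski
metric and a deformation of it,
\[
g=-dt^2+dr^2+r^2d\theta^2+dz^2,\qquad
\bar g=-dt^2+dr^2+\varrho^2d\theta^2+dz^2,
\]
where $\varrho^2+\varrho^4=r^2$. The quantity
$g(u,u)=\bar g(u,u)+(\varrho^2\dot\theta)^2$ is constant along the geodesics of
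$\bar g$. The Christoffel symbols of $\bar g$ therefore obey (\ref{kill}) and
come from a torsion on Minkowski space. Its autoparallels have the Lagrangian
$-\sqrt{-\bar g(u,u)}$ on the whole timelike cone of $g$. Here
$K(\partial_t,\partial_t)=K(\partial_z,\partial_z)=0$, so $q=0$ would force
$K=0$ in (\ref{dec}). But $K_{\theta\theta}{}^r=r-r/(1+2\varrho^2)\neq0$, and
hence $q\ne0$.

The known Berwald spacetimes of Bogoslovsky type \cite{fpp} give exceptions with
pure trace torsion. For $0<b<1$ and any function $W(v,w,y,z)$, take
\[
g=-2\,dv\,dw+W dv^2+dy^2+dz^2,\qquad
V=-\frac{b\,\partial_wW}{2(1+b)}\,dv,\qquad q=0 .
\]
The connection $\Gamma(u,u)+V(u)u$ has the same paths as $\Gamma$. The covariant
derivatives of $g$ and $dv$ in this connection are $-2V\otimes g$ and
$-(\frac12\partial_wW\,dv+2V)\otimes dv$. The function
$L=-|u|^{1-b}dv(u)^b$ is thus parallel. Its mass tensor has eigenvalues
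proportional to $1-b$, $1-b$ and $1-b^2$, so $L$ is a Lagrangian for the
autoparallels. In general $dV\ne0$.

\section{Autoparallel deviation and the propagation of isotropy}\label{s:5}

The metrics of interest in a particular theory need not belong to $\mathcal G$.
We now let $g$ be arbitrary, with $n\ge3$, and suppose that a Lagrangian is
given. Let $\I\subset\U$ be the interior of the set on which it is isotropic.
We shall prove that an autoparallel cannot leave $\I$.

The anisotropy is measured by the tensor
\[
\beta=h\otimes\pi-\pi\otimes h,
\]
which vanishes exactly where $L$ is isotropic. The symbol $\Lin(X,Y,\dots)$ will
denote any homogeneous linear expression in the components of its arguments.
Its coefficients are smooth and may depend on the given $g$, $S$ and $L$.

\subsection{Deviation of autoparallels}

We first find how $\beta$ varies along a trajectory. The tensor $\nabla_u\pi$
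annihilates $u$. For $e,e'\in u^\perp$, the polarized form of (\ref{kill}) gives
\[
(\nabla_u\pi)(e,e')=(\nabla_ug)(e,e')=g(u,K(e,e'))
=-V(u)\,g(e,e')+g(u,q(e,e')).
\]
Together with (\ref{H1}) this yields
\begin{equation}\label{trans}
\nabla_u\beta=-V(u)\,\beta+\Lin(q).
\end{equation}
So $q$ is the source of the anisotropy. We now show that the anisotropy in turn
controls $q$.

The separation $e$ of neighbouring autoparallels obeys $\nabla_u^2e=-\Phi e$,
where $\Phi e=R(e,u)u$ is the tidal operator. Equation (\ref{H2}) with $e_3=u$
says that $h(e,\Phi e')$ is symmetric. Let
\[
\Theta_u(e,e')=\pi(e,\Phi e')-\pi(e',\Phi e)
\]
be the antisymmetric part of the tidal field. Then
\[
\beta(\cdot,\cdot,e,\Phi e')-\beta(\cdot,\cdot,e',\Phi e)=\Theta_u(e,e')\,h ,
\]
and since $h\neq0$ we have $\Theta_u=\Lin(\beta)$.

The two-form $\mathcal P(u)=g(u,u)\Theta_u$ is a quartic polynomial in $u$.
Writing $\equiv$ for equality of polynomials modulo $g(u,u)$, we have
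\[
\mathcal P\equiv-u^\flat\wedge\alpha,\qquad \alpha(e)=g(u,R(e,u)u).
\]
Insert
\[
R(e,u)u=\mathring R(e,u)u+(\no_eK)(u,u)-(\no_uK)(e,u)
+K(e,K(u,u))-K(u,K(e,u)).
\]
By (\ref{kill}), $g(u,K(u,e))=-\frac12g(e,K(u,u))$, and the same holds for the
derivatives of $K$. The first two terms contribute nothing to $\alpha$, and the
third contributes $\frac12g(e,(\no_uK)(u,u))$. The part of $K(u,u)$ built from
$V$ is $\equiv V(u)u$. Consequently all terms of $\alpha$ that do not contain
$q$ are $\equiv$ multiples of $u^\flat$, and they drop out of $\mathcal P$. We
are left with
\begin{equation}\label{Dq}
\mathcal Dq:=u^\flat\wedge(\no_uq)(u,u)^\flat\ \equiv\ -2\mathcal P+\Lin(q).
\end{equation}
We regard $\mathcal D$ as a first order operator on $q$, with values in the
quartic two-forms modulo $g(u,u)$.

\begin{lemma}\label{l:ft}
There is an integer $r$ such that all derivatives of $q$ of order $r$ are linear
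combinations, with smooth coefficients, of the derivatives of $q$ and
$\mathcal Dq$ of order at most $r-1$.
\end{lemma}

\begin{proof}
We use the standard criterion for an equation of finite type \cite{spencer}. In
an orthonormal frame the symbol of $\mathcal D$ is the matrix $\Sigma(\xi)$
defined by
\[
\Sigma(\xi)q=\xi(u)\,u\wedge q(u,u)\pmod{g(u,u)},
\]
and its coefficients do not depend on $x$.

Let $\Sigma(\xi)q=0$ for a complex $\xi\neq0$. For $n\ge3$ the polynomial
$g(u,u)$ is irreducible over $\mathbb C$. Hence
$u\wedge q(u,u)=g(u,u)\,\omega(u)$, where $\omega$ is a bivector linear in $u$.
It follows that $u\wedge\omega=0$. By exactness of the Koszul complex,
$\omega=u\wedge\kappa$ for a constant vector $\kappa$, and then
$q(u,u)=g(u,u)\kappa+\lambda(u)u$ with $\lambda$ linear. The condition
$g(u,q(u,u))=0$ gives $\lambda=-\kappa^\flat$, and the vanishing trace gives
$(n-1)\kappa=0$. So $q=0$, and $\Sigma(\xi)$ is injective.

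The maximal minors of $\Sigma(\xi)$ thus have no common complex zero other than
$\xi=0$. By the Nullstellensatz, the ideal they generate contains all monomials
of some degree $r$. By Cramer's rule, each such monomial times the identity
matrix has the form $Q(\xi)\Sigma(\xi)$, with $Q$ a real matrix homogeneous of
degree $r-1$. Replacing $\xi$ by the derivatives along the frame proves the
claim, since commutators and connection coefficients produce only terms of lower
order.
\end{proof}

\subsection{Propagation of isotropy}

Let $x(t)$ be an autoparallel with tangent in $\U$, and suppose that
$\dot x(t)\in\I$ for all $t$ slightly less than $t_*$. We claim that
$\dot x(t_*)\in\I$.

Near $x(t_*)$ extend $\dot x$ to a vector field $u_0$ with values in $\U$ and
$\nabla_{u_0}u_0=0$. Take coordinates $(t,y)$ in which $u_0=\partial_t$ and the
curve is $y=0$. Choose a box
\[
\mathcal B=[t_1,t_2]\times\{|y|\le a\},\qquad t_1<t_*<t_2,
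\]
so thin that $u_0\in\I$ on its base $t=t_1$. Put $\epsilon=a/(2(t_2-t_1))$.

For small $w\in\mathbb R^n$, the autoparallels leaving the hypersurface $t=t_1$
with velocity $\partial_t+w$ define a smooth vector field $u_w$ near
$\mathcal B$, which tends to $u_0$ as $w\to0$. Restrict $w$ to a ball so small
that on $\mathcal B$:
\begin{itemize}
\item[a)] $u_w$ lies in $\U$, and on the base it lies in $\I$;
\item[b)] $u_w^t\ge\frac12$, and the integral curves of $u_w$ have
$|dy/dt|\le\epsilon$.
\end{itemize}

At each point of $\mathcal B$ the values of these fields fill a neighbourhood of
$u_0$, as one sees by following a nearby autoparallel back to $t=t_1$. Finitely
many of these values therefore determine every homogeneous quartic
polynomial,\footnote{Finite sets of directions are used in a similar way for
Killing tensors in \cite{km2}.} and the same fields do so at neighbouring
points. By compactness one finite family $u_1,\dots,u_m$ does so on all of
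$\mathcal B$.

Put $\beta_j(x)=\beta(x,u_j(x))$. The coefficients of $\mathcal P$ are linear in
its values at the $u_j$, and these values are $\Lin(\beta_j)$. Equations
(\ref{trans}) and (\ref{Dq}) become a closed system on $\mathcal B$:
\begin{equation}\label{sys}
u_j^\mu\partial_\mu\beta_j=\Lin(\beta_j,q),\qquad
\mathcal Dq=\Lin(q,\beta_1,\dots,\beta_m).
\end{equation}

Let $Y$ be the list of all coordinate derivatives of $q$ and of the $\beta_j$ of
order at most $r-1$. Differentiate (\ref{sys}) up to $r-1$ times and use Lemma
\ref{l:ft}. For each component $Y_i$ there is then an index $j$ such that
\[
|u_j^\mu\partial_\mu Y_i|\le C\max_l|Y_l|\qquad\text{on }\mathcal B,
\]
with a constant $C$. Moreover $Y=0$ on the base. Indeed, the $\beta_j$ vanish
near the base by a), and $q$ vanishes near it by Lemma \ref{l:iso}.

Consider the truncated cone $|y|\le a-\epsilon(t-t_1)$ in $\mathcal B$. By b),
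an integral curve of any $u_j$, followed backwards from a point of the cone,
stays in the cone until it reaches the base. Let $\eta(t)$ be the maximum of all
the $|Y_i|$ on the section of the cone at time $t$. Integrating each component
along its own field gives
\[
\eta(t)\le2C\int_{t_1}^t\eta(t')\,dt' ,
\]
so $\eta=0$ by Gronwall's inequality. In particular $q=0$ on the part
$|y|\le a/2$ of $\mathcal B$.

An autoparallel with tangent close to $\dot x(t_*)$, followed back to $t=t_1$,
remains in this region and arrives with tangent in $\I$. Along it (\ref{trans})
is homogeneous in $\beta$, so $\beta=0$. This proves that $\dot x(t_*)\in\I$.
Since $\I$ is open and the same argument applies backwards in $t$, Lemma
\ref{l:iso} gives our second result.

\begin{theorem}\label{t:2}
Let $n\ge3$, let the metric and the torsion be arbitrary, and let $L$ be a
Lagrangian for the autoparallels on $\U$. Take an autoparallel segment whose
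tangent stays in $\U$. If $L$ is isotropic in a neighbourhood of one of its
tangent vectors, then it is isotropic in a neighbourhood of all of them, and the
torsion has potential form in a neighbourhood of the whole segment.
\end{theorem}

\subsection{Regions where the torsion has potential form}

The hypothesis of Theorem \ref{t:2} holds if $L$ takes its usual form in some
region without torsion. It can also follow from the geometry alone.

Suppose that the torsion has potential form on an open set, for instance because
it vanishes there. On $u^\perp$ consider the tidal operator of $\hat g$ and its
derivative,
\[
E=\hat R(\cdot,u)u,\qquad E'=(\hat\nabla_u\hat R)(\cdot,u)u .
\]
Both are symmetric. We call $u$ \emph{irreducible} if they have no common
invariant subspace other than $0$ and $u^\perp$. In four dimensions this asks
only that two symmetric $3\times3$ matrices have no common eigenvector.

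Apply (\ref{H1}) and (\ref{H2}) with the connection $\hat\nabla$. The form
$h(e,Ee')$ is symmetric, and differentiating along the geodesic shows that
$h(e,E'e')$ is symmetric too. The operator $A$ defined by $h=g(A\,\cdot,\cdot)$
on $u^\perp$ therefore commutes with $E$ and $E'$, and its eigenspaces are
invariant under both. Since $A$ is symmetric and $u^\perp$ is Euclidean,
\emph{every} Lagrangian is isotropic at an irreducible vector.

\begin{corollary}\label{c:1}
Let $(M,g)$ be globally hyperbolic, and let the autoparallels have a Lagrangian
on all future timelike vectors. Suppose that the torsion has potential form in a
neighbourhood of a Cauchy surface, and that over this neighbourhood either
$L=L_\sigma$ or the irreducible vectors are dense. Then the torsion has
potential form on all of $M$.
\end{corollary}

\begin{proof}
In both cases $L$ is isotropic at all future timelike vectors over the
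neighbourhood, in the second case by continuity. Through any point take a
maximal autoparallel with future timelike tangent. It remains timelike by
(\ref{kill}). It has no endpoint in $M$, since otherwise it could be continued
in a convex neighbourhood of that point. It therefore meets the Cauchy surface,
and Theorem \ref{t:2} applies.
\end{proof}

\section{Concluding remarks}

In \cite{amr} the gradient trace and the absence of the third part of the
torsion were assumptions, independent of the postulate of autoparallel motion.
By Theorem \ref{t:1}, in a generic spacetime they are exactly the conditions for
that motion to follow from an action, and the coupling $e^{-2\phi/3}$ is the
only possible one. By Theorem \ref{t:2} and Corollary \ref{c:1}, in any
spacetime they persist once the particle starts with isotropic inertia.

The indistinguishability found in \cite{amr} extends accordingly. Under the
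hypotheses of either theorem, \emph{any} torsion compatible with an action
principle gives the same trajectories as a conformally rescaled metric without
torsion, at all velocities and field strengths. To separate it from gravity one
needs further information, such as field equations or other probes.

The results have the following limits. They concern Lagrangians that depend on
position and velocity, without auxiliary variables or modified rules of
variation. The set $\mathcal Z$ is obtained by counting, and we have no explicit
equations for it. The count also does not decide whether a generic solution of
given field equations, such as a generic vacuum metric, avoids $\mathcal Z$; for
those metrics our result is Theorem \ref{t:2}. Finally, the examples of section
\ref{s:ex} show that exceptional metrics exist, but we have not classified them.

\end{document}
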